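\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathsf E}
\newcommand{\Prob}{\mathsf P}
\newcommand{\om}{\omega}
\newcommand{\vfi}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{On pointwise equalization of density in a collisionless medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A collisionless medium on the $n$-dimensional torus is observed along an arbitrary sequence of times with gaps bounded from below. It is shown that its density converges to the mean value almost everywhere if the initial distribution has bounded velocities and belongs to $L^p$, $p>3/2$, or merely to the Lorentz space $L^{3/2,1}$. This is false in every larger space $L^{3/2,s}$, in particular in $L^{3/2}$. For distributions of the form $h(\om)\vfi(x)$ the admissible exponents of summability are found, with one pair left undecided. The proof rests on an inequality of Szemer\'edi--Trotter type, obtained with the help of analytic functions on the phase space. In the Euclidean space the critical exponent is $(n+2)/(n+1)$.
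\end{abstract}

\section{Density of a collisionless medium on the torus}

Let free particles move on the torus $\T^n=\R^n/\Z^n$, and let $\rho(\om,x)$ be their initial distribution in the phase space $\Gamma=\R^n\times\T^n$ of velocities and positions. The density of the medium and its mean value are
\begin{equation}\label{u}
u(x,t)=\int_{\R^n}\rho(\om,x-\om t)\,d\om,\qquad
\bar u=\int_\Gamma\rho\,d\om\,dx.
\end{equation}
A gas in a rectangular box with mirror walls is reduced to this model by reflections.

In Ref.~\cite{K01} Kozlov proved that $u\to\bar u$ weakly as $t\to\infty$, for any summable $\rho$. In Ref.~\cite{K04} he took up the question of convergence at individual points. He proved it for products $\rho=h(\om)\vfi(x)$ in which $h$ is summable and the Fourier series of $\vfi$ converges absolutely. We want to find out how singular $\rho$ may be, and we do not require it to be a product.

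Let us recall what the standard tools give. Put $D_j=j+[-\frac12,\frac12)^n$ for $j\in\Z^n$, and
$$
\|h\|_{q,*}=\sum_j\|h\|_{L^q(D_j)}.
$$
If $\vfi\in L^p$, $\|h\|_{q,*}<\infty$ and $1/p+1/q\le1$, then $u\to\bar u$ uniformly. This is Fej\'er's classical lemma, a consequence of H\"older's inequality and the Riemann--Lebesgue theorem. Results of this kind for general flows are due to Kozlov and Treschev \cite{KT} and to Bogachev and Korolev; see the survey \cite{B}.

In continuous time nothing more is true. Indeed, let $n=1$ and $1/p+1/q>1$, and choose positive $a<1/q$, $b<1/p$ with $a+b\ge1$. Take $h=|\om-1|^{-a}$ on $[0,2]$ and $\vfi=\langle x\rangle^{-b}$, where $\langle x\rangle$ is the distance from $x$ to $\Z$. Then $u(x,t)=\infty$ whenever $t\equiv x \pmod 1$, $t>0$.

For rougher data we therefore observe the medium along a \emph{separated} sequence of times:
$$
t_{k+1}-t_k\ge d>0,\qquad k=1,2,\dots
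$$
If $t_k=k$, the velocities are bounded and $\rho\in L^2$, then Parseval's identity shows that $\sum_k\|u(\cdot,k)-\bar u\|_2^2<\infty$. This is the $L^2$ theory of the Radon transform on the torus \cite{IKR}. Recently Germain and Latocca \cite{GL} obtained Strichartz estimates for the density on tori, in the optimal range when $n=1$. Their norms involve integration over $t$, and so do not control a prescribed sequence of times. We know of no earlier result on convergence along such sequences for general $\rho\in L^p$ with $p<2$.

Write $|E|$ for the Lebesgue measure of $E$. The Lorentz space $L^{3/2,s}$ consists of the functions for which
$$
\|\rho\|_{3/2,s}^s=\int_0^\infty\Big(\lambda\,|\{|\rho|>\lambda\}|^{2/3}\Big)^s\frac{d\lambda}{\lambda}<\infty .
$$
These spaces increase with $s$, and $L^{3/2,3/2}=L^{3/2}$. Put $\Pi_j=D_j\times\T^n$ and
$$
\|\rho\|_*=\sum_j\|\rho\|_{L^{3/2,1}(\Pi_j)}.
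$$
By H\"older's inequality, $\|\rho\|_*$ is finite if $(1+|\om|)^a\rho\in L^p(\Gamma)$ for some $p>3/2$ and $a>n(1-1/p)$.

\begin{theorem}\label{main}
Let $n\ge1$ and $\|\rho\|_*<\infty$. Then for any separated sequence of times and any $\eps>0$
\begin{equation}\label{cc}
\sum_k\big|\{x:\ |u(x,t_k)-\bar u|>\eps\}\big|<\infty .
\end{equation}
In particular, $u(x,t_k)\to\bar u$ for almost all $x$.

On the other hand, there is a probability density $\rho$ with bounded velocities which belongs to $L^{3/2,s}$ for every $s>1$, and for which $\limsup_{k\to\infty}u(x,k)=\infty$ at every point $x$.
\end{theorem}

Thus, for bounded velocities, the condition $\rho\in L^p$ guarantees convergence almost everywhere exactly when $p>3/2$. The threshold does not depend on the dimension. For the product distributions of Ref.~\cite{K04}, the singularities of the two factors can be traded against each other.

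\begin{theorem}\label{prod}
Let $1\le p,q\le\infty$ and $(p,q)\ne(3/2,3/2)$. If
\begin{equation}\label{region}
\frac1p+\frac2q\le2\quad\text{and}\quad\frac2p+\frac1q\le2,
\end{equation}
then \eqref{cc} holds for every separated sequence and every $\rho=h(\om)\vfi(x)$ with $\|h\|_{q,*}<\infty$ and $\vfi\in L^p(\T^n)$.

If \eqref{region} is violated, there are nonnegative $\vfi\in L^p$ and $h\in L^q$, the latter with bounded support, such that $\limsup_{k\to\infty}u(x,k)=\infty$ at every point $x$.
\end{theorem}

In the plane $(1/p,1/q)$, the H\"older triangle is enlarged to a quadrilateral with the new vertex $(2/3,2/3)$. We do not know what happens for products at this vertex itself. The positive assertions are proved in Sections 2 and 3, and the examples are given in Section 4. Section 5 deals with the Euclidean space.

\section{An incidence inequality}

Let $S\subset\R$ be a finite set of times whose mutual distances are at least $1$. To each $t\in S$ assign a measurable target $X_t\subset\T^n$. The particle with initial state $(\om,y)$ hits
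$$
G(\om,y)=\sum_{t\in S}\mathbf 1_{X_t}(y+t\om)
$$
of these targets.

\begin{theorem}\label{inc}
Suppose that $M=\sum_{t\in S}|X_t|\le1$. Then for all $j\in\Z^n$ and $r\ge2$
\begin{equation}\label{ST}
\big|\{(\om,y)\in\Pi_j:\ G(\om,y)\ge r\}\big|\le C\,\frac{M^2}{r^3},
\end{equation}
where $C$ depends only on $n$.
\end{theorem}

Counting pairs of hits would give only $M^2/r^2$. The exponent $3$ is that of the Szemer\'edi--Trotter theorem \cite{ST} on points lying on $r$ lines. That theorem has recently been extended to prime fields by Lewko \cite{L}; see also \cite{MX}. For \emph{integer} times, \eqref{ST} can also be derived from Lewko's theorem by approximating the torus with cyclic groups of large prime order. This approximation requires the maps $\om\mapsto t\om$ to be endomorphisms of the torus, so it is not available for arbitrary real times. Fourier analysis was applied to incidences of well-spaced tubes by Guth, Solomon and Wang \cite{GSW}; here the targets are arbitrary measurable sets and there is no loss in the exponent.

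The proof below uses no incidence theorem. We borrow two ideas. One is Solymosi's observation \cite{S} that sums taken along consecutive pairs of rays fall into disjoint sectors; we apply it to frequencies. The other is the notion of analyticity with respect to an ordering of $\Z^n$, due to Helson and Lowdenslager \cite{HL}.

We start with some reductions. A shift of $\om$ only translates the targets, so let $j=0$. Introduce on $\Gamma$ the probability measure
$$
d\Prob=\prod_{i=1}^n\Big(\frac{\sin\pi\om_i}{\pi\om_i}\Big)^2d\om\,dy,
$$
and let $\E$ be the corresponding mean. The weight is at least $(2/\pi)^{2n}$ on $\Pi_0$, so it suffices to estimate $\Prob(G\ge r)$. For the exponentials $e_{m,\xi}=e^{2\pi i(m\cdot y+\xi\cdot\om)}$, where $m\in\Z^n$ and $\xi\in\R^n$, we have
\begin{equation}\label{orth}
\E\big(e_{m,\xi}\,\overline{e_{m',\xi'}}\big)=\delta_{mm'}\prod_{i=1}^n\big(1-|\xi_i-\xi_i'|\big)_+ .
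\end{equation}

Each point $y+t\om$ is uniformly distributed on $\T^n$. By inner regularity we may therefore suppose that the $X_t$ are compact and have positive measure. Then there are real trigonometric polynomials $f_t$ such that
$$
f_t>0\ \text{ on }\T^n,\qquad f_t\ge1\ \text{ on }X_t,\qquad \int f_t\le2|X_t| .
$$
The \emph{mass} of a set $I\subset S$ is $\mu_I=\sum_{t\in I}\int f_t$; thus $\mu_S\le2M$. We call $I$ \emph{active} at $(\om,y)$ if $y+t\om\in X_t$ for some $t\in I$. For nonempty sets we write $I<J$ if $\max I<\min J$.

Write $m\succ0$ if the first nonzero coordinate of $m\in\Z^n$ is positive. Let $K(I)$ be the set of all nonempty finite sums of vectors $(m,tm)$ with $m\succ0$, $t\in I$. Let $A(I)$ be the uniform closure of the linear span of $1$ and the functions $e_{m,\xi}$, $(m,\xi)\in K(I)$.

\begin{lemma}\label{alg}
{\rm(a)} $A(I)$ is an algebra, and $\E(FH)=\E F\cdot\E H$ for $F,H\in A(I)$.

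{\rm(b)} If $F\in A(I)$, $\inf\Re F>0$, and $g$ is holomorphic in the half-plane $\Re z>0$, then $g(F)\in A(I)$ and $\E g(F)=g(\E F)$.

{\rm(c)} If $I<J$, $F\in A(I)$ and $H\in A(J)$, then
$$
\E(F\overline H)=\E F\cdot\overline{\E H},\qquad
\E(\Re F\,\Re H)=\Re\E F\cdot\Re\E H .
$$
\end{lemma}

Indeed, $K(I)$ is closed under addition, and all its elements have $m\succ0$, so that $\E e_{m,\xi}=0$. This proves (a). In (b), the range of $F$ lies in a closed disc inside the half-plane. On this disc $g$ is a uniform limit of polynomials, and we apply (a).

For (c), take $(m,\xi)\in K(I)$ and $(m,\xi')\in K(J)$ with the same $m$. Let $m_i\ge1$ be the first nonzero coordinate of $m$. In any representation of $m$ as a sum of vectors $\succ0$, all the summands have zero coordinates before the $i$-th, and hence nonnegative $i$-th coordinates. Therefore
$$
\xi_i\le m_i\max I,\qquad \xi_i'\ge m_i\min J,\qquad \xi_i'-\xi_i\ge1 .
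$$
By \eqref{orth}, the two exponentials are orthogonal. Those with different $m$ are orthogonal too, and the first equality in (c) follows. The second follows from the first and from (a) for $A(I\cup J)$, since $2\Re F\,\Re H=\Re(FH+F\overline H)$. \qed

\medskip
The main step is an estimate for the number of active pairs of neighbouring groups of times.

\begin{lemma}\label{pairs}
Let $I_1<J_1<I_2<J_2<\cdots$ be at most $R$ pairs of nonempty subsets of $S$, each subset having mass at most $\mu$. Let $N(\om,y)$ be the number of indices $i$ for which both $I_i$ and $J_i$ are active. Then $\E N\le R\mu^2$, and
\begin{equation}\label{tail}
\Prob(N\ge s)\le C\mu^2R^{3/2}s^{-5/2}\qquad\text{for } s\ge10R\mu ,
\end{equation}
with an absolute constant $C$.
\end{lemma}

To prove this, put
$$
Z_I=\sum_{t\in I}\Big(\hat f_t(0)+2\sum_{m\succ0}\hat f_t(m)\,e_{m,tm}\Big)\in A(I).
$$
Then $\E Z_I=\mu_I$ and $\Re Z_I=\sum_{t\in I}f_t(y+t\om)$. This real part has a positive lower bound, and it is at least $1$ where $I$ is active.

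Consider one pair $I<J$. By Lemma \ref{alg}(c), the probability that both sets are active is at most $\E(\Re Z_I\Re Z_J)\le\mu^2$. This gives the bound for $\E N$.

Next we use a device familiar from the proof of Kolmogorov's inequality for conjugate functions. For $a>0$, the function $z/(a+z)$ has positive real part in the half-plane $\Re z>0$, and
$$
\Re\frac z{a+z}\ge\frac{|z|^2}{(a+|z|)^2}\ge\frac14\qquad\text{if } |z|\ge a .
$$
Apply Lemma \ref{alg}(b), (c) to $Z_I/(a+Z_I)$ and $Z_J/(b+Z_J)$. We obtain
\begin{equation}\label{joint}
\Prob\big(|Z_I|\ge a,\ |Z_J|\ge b\big)\le\frac{16\mu^2}{ab}\qquad(a,b>0).
\end{equation}

Now let $\eta=s/(10R)$ and, with principal values of the roots, define
$$
V=\sqrt{\frac{Z_I}{1+Z_I}}\;\sqrt{\frac{Z_J}{1+Z_J}},\qquad
W=\frac{V^2}{V+\eta}.
$$
The argument of each root lies in $(-\pi/4,\pi/4)$. So the values of $V$ lie in a compact subset of the half-plane $\Re z>0$. By Lemma \ref{alg}, $V$ and $W$ belong to $A(I\cup J)$, and
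\begin{equation}\label{mean}
0<\E W\le\E V\le\mu .
\end{equation}

If $\Re z\ge1$, then $z/(1+z)$ is within $1/2$ of $1$. Hence, where both $I$ and $J$ are active, $|V|\ge1/2$ and $|\arg V|\le\pi/6$, so that $\Re V>2/5$. Moreover, $|W-V|=\eta|V|/|V+\eta|\le\eta$. Consequently,
\begin{equation}\label{low}
\Re W\ge-\eta\ \text{ everywhere},\qquad
\Re W\ge\tfrac25-\eta\ \text{ where $I$ and $J$ are active}.
\end{equation}

We also need the mean square of $W$. Since $|V+\eta|\ge|V|^{3/4}\eta^{1/4}$, we have $|W|^2\le\eta^{-1/2}|V|^{5/2}$. Further, $|V|^2\le\min(1,|Z_I|)\min(1,|Z_J|)$. By \eqref{joint},
\begin{equation}\label{var}
\E|W|^2\le\eta^{-1/2}\int_0^1\!\!\int_0^1\frac{25}{16}(ab)^{1/4}\,\frac{16\mu^2}{ab}\,da\,db=400\,\mu^2\eta^{-1/2}.
\end{equation}

Let $W_i$ be the function $W$ for the pair $I_i,J_i$. The sets $I_i\cup J_i$ follow one another, so by Lemma \ref{alg}(c) the functions $W_i-\E W_i$ are mutually orthogonal. On the set $\{N\ge s\}$, inequalities \eqref{mean} and \eqref{low} give
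$$
\Re\sum_i(W_i-\E W_i)\ge\frac{2s}5-R\eta-R\mu\ge\frac s5 .
$$
By Chebyshev's inequality and \eqref{var},
$$
\Prob(N\ge s)\le\frac{25}{s^2}\cdot400R\mu^2\Big(\frac{10R}s\Big)^{1/2},
$$
which is \eqref{tail}. \qed

\medskip
We can now prove Theorem \ref{inc}. Divide the times into groups as follows. The only group of level $0$ is $S$. In a group $I$ of level $l$, choose a median $t\in I$ such that each of the sets
$$
I^-=I\cap(-\infty,t),\qquad I^+=I\cap(t,\infty)
$$
has at most half the mass of $I$. Those of them which are nonempty are groups of level $l+1$. The process terminates. At level $l$ there are at most $2^l$ groups; they follow one another and have masses at most $2M2^{-l}$.

Let $N_l$ be the number of groups of level $l$ for which both $I^-$ and $\{t\}\cup I^+$ are active. Let $N_l'$ be the number of those for which both $\{t\}$ and $I^+$ are active. We claim that
\begin{equation}\label{tree}
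G\le1+\sum_{l\ge0}(N_l+N_l').
\end{equation}
Indeed, define the excess of an active set as the number of its active elements minus one, and the excess of an inactive set as zero. When a set is cut into two parts, its excess is the sum of their excesses, plus one if both parts are active. Single points have excess zero. So the sum in \eqref{tree} is the excess of $S$.

Lemma \ref{pairs} applies to $N_l$ and to $N_l'$ with $R=2^l$ and $\mu=2M2^{-l}$; pairs with an empty member are omitted. In particular, $\E(N_l+N_l')\le8M^22^{-l}$, whence $\Prob(G\ge2)\le16M^2$. It remains to treat large $r$. We split the levels into three ranges.

The levels with $2^l\le r/16$ contribute at most $r/4$ to the sum in \eqref{tree}, because $N_l,N_l'\le2^l$.

The contribution of the levels with $2^l>r^2$ has mean at most $16M^2/r^2$. So it is less than $r/4$ outside a set of probability at most $64M^2/r^3$.

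For the remaining levels put
$$
\theta_l=\frac{2^l}r\in\Big(\frac1{16},\,r\Big],\qquad s_l=\frac r{200}\,\theta_l^{-1/8}.
$$
Then $\sum_l s_l\le r/8$. Also $s_l\ge r^{7/8}/200\ge20\ge10R\mu$ when $r$ is large. By \eqref{tail},
$$
\Prob(N_l\ge s_l)+\Prob(N_l'\ge s_l)\le CM^2\,2^{-l/2}s_l^{-5/2}=C'M^2r^{-3}\theta_l^{-3/16}.
$$
These bounds form a decreasing geometric progression with sum $O(M^2r^{-3})$.

Outside all the exceptional sets we have $G\le1+3r/4<r$. This proves \eqref{ST}. \qed

\section{Convergence to the mean density}

After discarding finitely many terms, a separated sequence splits into finitely many subsequences with $t_1\ge1$ and $t_{k+1}-t_k\ge1$. So we assume these inequalities. In this section $G$ denotes any function built as in Section 2 from finitely many of the $t_k$, with $M\le1$.

\begin{lemma}\label{dual}
Suppose that $\int_\Gamma|\rho|\,G\le B$ for all such $G$. Then for every $\lambda>B$
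$$
\sum_k\big|\{x:\ |u(x,t_k)|>\lambda\}\big|\le1 .
$$
\end{lemma}

Otherwise we could choose, inside finitely many of these level sets, targets $X_{t_k}$ of total measure exactly $1$. The substitution $x=y+t_k\om$ would then give
$$
\lambda\le\sum_k\int_{X_{t_k}}|u(x,t_k)|\,dx\le\int_\Gamma|\rho|\,G\le B,
$$
a contradiction. \qed

\medskip
Let us prove the first part of Theorem \ref{main}. Since $|\Pi_j|=1$, Theorem \ref{inc} gives $|\{G>r\}\cap\Pi_j|\le Cr^{-3}$ for all $r>0$. Hence, for any measurable $E\subset\Pi_j$,
\begin{equation}\label{restr}
\int_EG\le\int_0^\infty\min\big(|E|,Cr^{-3}\big)\,dr\le C'|E|^{2/3}.
\end{equation}
Take $E=\{|\rho|>\lambda\}\cap\Pi_j$, integrate over $\lambda$ and sum over $j$. We find that Lemma \ref{dual} applies with $B=C'\|\rho\|_*$.

Consider finite sums
$$
\rho_1=\sum_m h_m(\om)e^{2\pi i m\cdot x},
$$
where the $h_m$ are bounded and have bounded support. They approximate $\rho$ with respect to $\|\cdot\|_*$, and hence in $L^1$. To see this, first truncate $\rho$ in height and in velocity. Then take partial sums of its Fourier series in $x$; they converge in $L^2$, and $L^2(\Pi_j)\subset L^{3/2,1}(\Pi_j)$. By the Riemann--Lebesgue theorem, the density $u_1$ corresponding to $\rho_1$ tends to its mean $\bar u_1$ uniformly, as in Ref.~\cite{K04}.

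Given $\eps>0$, choose $\rho_1$ so that $C'\|\rho-\rho_1\|_*<\eps/2$ and $|\bar u-\bar u_1|<\eps/4$. For all large $k$,
$$
\{|u(\cdot,t_k)-\bar u|>\eps\}\subset\{|u(\cdot,t_k)-u_1(\cdot,t_k)|>\eps/2\}.
$$
Lemma \ref{dual}, applied to $\rho-\rho_1$, now yields \eqref{cc}. Convergence almost everywhere follows by the Borel--Cantelli lemma.

\medskip
We turn to the first part of Theorem \ref{prod}. Regard $G$ as the kernel of an integral operator $\mathcal G$ taking functions on $D_j$ to functions on $\T^n$. We have
$$
\int_{\T^n}G\,dy\le1,\qquad\int_{D_j}G\,d\om\le2^n .
$$
The second inequality holds because, for $t\ge1$, the cube $tD_j$ covers the torus at most $\lceil t\rceil^n\le(2t)^n$ times. So $\mathcal G$ and its transpose are bounded in $L^1$. Inequality \eqref{restr} for product sets $E$ shows that both operators satisfy
$$
\|\mathcal G\mathbf 1_A\|_{L^{3,\infty}}\le C|A|^{2/3}.
$$

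We use the off-diagonal Marcinkiewicz theorem \cite[Theorem 1.4.19]{G} in the following form. Suppose that a linear operator satisfies $\|\mathcal G\mathbf 1_A\|_{L^{b_i,\infty}}\le C|A|^{1/a_i}$ for $i=0,1$, where $a_0\ne a_1$ and $b_0\ne b_1$. Let $(1/a,1/b)$ be an interior point of the segment joining the points $(1/a_i,1/b_i)$, with $a\le b$. Then the operator is bounded from $L^a$ to $L^b$, with a bound depending only on $C$ and the exponents.

Apply this to $\mathcal G$ and to its transpose, with the endpoints $(1,1)$ and $(2/3,1/3)$. We get
\begin{equation}\label{bil}
\int_{\Pi_j}|h(\om)\vfi(y)|\,G\,d\om\,dy\le C\|h\|_{L^q(D_j)}\|\vfi\|_p
\end{equation}
whenever $(1/p,1/q)$ lies on one of the two segments joining $(2/3,2/3)$ to $(0,1)$ and to $(1,0)$, and differs from $(2/3,2/3)$. Both $D_j$ and $\T^n$ have measure one, so the norms increase with the exponent. Therefore \eqref{bil} holds throughout the region \eqref{region} with its vertex removed.

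Thus Lemma \ref{dual} applies with $B=C\|h\|_{q,*}\|\vfi\|_p$. If $p<\infty$, we approximate $\vfi$ in $L^p$ by trigonometric polynomials and conclude as before. If $p=\infty$, we approximate $h$ in $L^1$ by bounded functions with bounded support. This changes $u$ and $\bar u$ uniformly little, and Theorem \ref{main} applies to the approximations.

\section{Examples of divergence}

It suffices to construct the examples for $n=1$. In higher dimensions one multiplies them by the indicator of the cube $0\le\om_2,\dots,\om_n\le1$.

The product examples are assembled in the following way. Suppose that for each large integer $K$ we have functions $h_K,\vfi_K\ge0$, with supports in fixed bounded sets, such that:
\begin{itemize}
\item for every $x$ there is an integer $N\ge K$ with $\int h_K(\om)\vfi_K(x-N\om)\,d\om\ge1$;
\item $\|h_K\|_q\|\vfi_K\|_p\to0$ as $K\to\infty$.
\end{itemize}
Choose $K_i\to\infty$ so that the last product is at most $8^{-i}$. Multiply $h_{K_i}$ and $\vfi_{K_i}$ by constants so that both norms become $2^{-i}$. The integral above is then at least $2^i$. Let $h$ and $\vfi$ be the sums of these functions over $i$. Then $h\in L^q$, $\vfi\in L^p$ and, by positivity, $\limsup_k u(x,k)=\infty$ for every $x$.

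\medskip
\emph{A narrow beam.} For $x\in[0,1)$ put $N=K+\lfloor Kx\rfloor$, so that $K\le N<2K$. Then
\begin{equation}\label{beam}
\big|x-N\om+1\big|\le\frac2K\qquad\text{for all }\ \om\in\Delta=\Big[\frac1K,\frac1K+\frac1{K^2}\Big].
\end{equation}
Take $h_K=K^2\mathbf 1_\Delta$, and let $\vfi_K$ be the indicator of the arc $\langle y\rangle\le2/K$. Then $u(x,N)=1$, while
$$
\|h_K\|_q\|\vfi_K\|_p=4^{1/p}K^{2-2/q-1/p}.
$$
This tends to zero when $1/p+2/q>2$.

\medskip
\emph{A resonant distribution of velocities.} Let $\vfi_K=K^2\mathbf 1_{[0,K^{-2}]}$, and let $h_K$ be the indicator of the set
$$
\{\om\in[0,1]:\ \langle K!\,\om\rangle\le2/K\}.
$$
By Dirichlet's theorem, for each $x$ there is an integer $1\le a\le K$ with $\langle ax\rangle\le1/K$. Put $N=K!/a$. If $\vfi_K(x-N\om)\ne0$, then
$$
\langle K!\,\om\rangle=\langle aN\om\rangle\le\langle ax\rangle+aK^{-2}\le2/K .
$$
Hence $u(x,N)=\int_0^1\vfi_K(x-N\om)\,d\om=1$. Here
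$$
\|h_K\|_q\|\vfi_K\|_p=4^{1/q}K^{2-2/p-1/q},
$$
which tends to zero when $2/p+1/q>2$. This completes the proof of Theorem \ref{prod}.

\medskip
\emph{The critical exponent.} Place a copy of the narrow beam near each irreducible fraction $a/b\in(0,1)$ with $2\le b<K$. The intervals $a/b+\Delta$ are disjoint, since distinct fractions differ by more than $K^{-2}$. Put
$$
\rho_K(\om,y)=\Big(\frac Kb\Big)^2\qquad\text{if }\ \om\in\frac ab+\Delta\ \text{ and }\ \operatorname{dist}\Big(y,\frac1b\Z\Big)\le\frac2K,
$$
and $\rho_K=0$ elsewhere. Choose $N$ as in \eqref{beam}. For $\om\in a/b+\Delta$, the point $x-N\om$ is within $2/K$ of $\frac1b\Z$. So all the beams arrive at $x$ simultaneously, and
$$
\int\rho_K(\om,x-N\om)\,d\om=\sum_{2\le b<K}\frac{\nu(b)}{b^2}\ge c\log K,
$$
where $\nu$ is Euler's totient function and $c>0$.

At the same time, $\rho_K\le K^2$, the support of $\rho_K$ lies in $[0,2]\times\T$, and
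$$
|\{\rho_K>\lambda\}|\le\sum_{b<K/\sqrt\lambda}b\cdot\frac1{K^2}\cdot\frac{4b}K\le4\lambda^{-3/2}.
$$
Therefore $\|\rho_K\|_{3/2,s}\le C_s(\log K)^{1/s}$. Take $K_i$ with $\log K_i\ge2^{i^2}$, and put
$$
\rho=\sum_{i\ge1}\frac{2^i}{\log K_i}\,\rho_{K_i}.
$$
For every $s>1$ this series converges absolutely in $L^{3/2,s}$, which is a Banach space in an equivalent norm. For every $x$ and $i$ there is an integer $N\ge K_i$ with $u(x,N)\ge c2^i$. After normalization, $\rho$ is the density required in the second part of Theorem \ref{main}.

\section{Decay of density in the Euclidean space}

Now let $x\in\R^n$, the density still being given by \eqref{u}. In Ref.~\cite{K04}, pointwise decay was proved for products $h\vfi$ whose factors have summable Fourier transforms, that of $\vfi$ being also bounded. Here the dispersion of the particles helps, and an elementary $L^2$ argument in the spirit of C\'ordoba \cite{C} is enough to find the critical exponent.

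\begin{theorem}\label{eucl}
Let $\rho\in L^p(\R^n\times\R^n)$ vanish for all $x$ outside a ball, and let $p>(n+2)/(n+1)$. Then, for any separated sequence, $u(x,t_k)\to0$ for almost all $x$.

If $1\le p<(n+2)/(n+1)$, there is a nonnegative product $\rho=h\vfi\in L^p$ with bounded support such that $\limsup_{k\to\infty}u(x,k)=\infty$ on the cube $[0,1)^n$.
\end{theorem}

As before, assume that $t_1\ge1$ and that the gaps are at least $1$. Fix a ball $B=\{|x|\le R\}$ containing all the initial positions. For $x\in B$, only velocities $|\om|\le2R/t$ contribute to $u(x,t)$. We may therefore suppose that $\rho\ge0$ and $p\le2$.

Let $T=2^l$, and let $S$ be the set of observation times in $[T,2T)$; we consider only nonempty $S$. Partition $B$ into sets $X_t$, $t\in S$, such that the maximum of $u(x,\cdot)$ over $S$ is attained at $t$ when $x\in X_t$. Define $G$ from these sets as in Section 2. Then $G\le T$, and
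$$
\int_B\max_{t\in S}u(x,t)\,dx=\int_\Omega\rho\,G,\qquad\Omega=\{|\om|\le2R/T\}\times\R^n .
$$

The diagonal terms in $\int_\Omega G^2$ sum to $O(T^{-n})$. The term with indices $t\ne s$ is equal to
$$
\int_{X_t}|s-t|^{-n}\,\big|X_s\cap\{z:\ |z-x|\le2R|s-t|/T\}\big|\,dx .
$$
The sets $X_s$ are disjoint. So, for fixed $t$, the sum over $2^i\le|s-t|<2^{i+1}$ is $O(T^{-n}|X_t|)$. Only $l$ values of $i$ occur, whence $\int_\Omega G^2\le C(l+1)T^{-n}$. For the conjugate exponent $p'\ge2$, H\"older's inequality gives
$$
\int_B\max_{t\in S}u(x,t)\,dx\le C\|\rho\|_p\big((l+1)\,T^{p'-n-2}\big)^{1/p'}.
$$
Since $p'<n+2$, the right-hand side is summable over $l$. Thus $u(x,t_k)\to0$ almost everywhere in $B$, and $R$ can be taken arbitrarily large.

For the second assertion, take
$$
h_K=K^{n+1}\mathbf 1_{\Delta\times[0,1/K]^{n-1}},\qquad
\vfi_K=\mathbf 1_{[-1-2/K,\,-1+2/K]\times[-2,1]^{n-1}} .
$$
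By \eqref{beam}, $u(x,N)=1$ for $x\in[0,1)^n$ and $N=K+\lfloor Kx_1\rfloor$. The product $\|h_K\|_p\|\vfi_K\|_p$ is of order $K^{n+1-(n+2)/p}$ and tends to zero. It remains to assemble these functions as in Section 4. \qed

\medskip
The value $p=(n+2)/(n+1)$ itself is not decided by this argument.

\end{document}
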